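\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\cost}{cost}
\newcommand{\Exp}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{The limit in the Erd\H{o}s--Hajnal problem\\ for colorings and list colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $m(n,r)$ and $m_c(n,r)$ be the least numbers of edges in an $n$-uniform hypergraph whose chromatic number, respectively list chromatic number, exceeds $r$. Cherkashin and Petrov showed that for fixed $n$ each of the ratios $m(n,r)/r^n$ and $m_c(n,r)/r^n$ converges. We prove that the two limits are equal, and that their common value $L_n$ is the optimum of a weighted Tur\'an problem. More precisely,
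\[
L_n r^n\bigl(1-O(r^{-\gamma})\bigr)\leqslant m_c(n,r)\leqslant m(n,r)\leqslant L_n(r+1)^n
\]
with $\gamma=\gamma(n)>0$. We also prove that $m(n,r)\leqslant (e/2+o(1))\,n^2\ln n\cdot r^n$ as $n\to\infty$, uniformly in $r$. This improves the upper bound of Akolzin and Shabanov by a factor of order $n$.
\end{abstract}

\section{Introduction}

Throughout the paper $n\geqslant 2$, and $H=(V,E)$ is a finite \textit{$n$-uniform hypergraph}, that is, $E$ is a family of $n$-element subsets of $V$. A set of vertices is \textit{independent} if it contains no edge, and a coloring of the vertices is \textit{proper} if all color classes are independent. The Erd\H{o}s--Hajnal problem asks for the least number $m(n,r)$ of edges in an $n$-uniform hypergraph that has no proper coloring in $r$ colors; see the survey~\cite{RC}.

Our subject is the case of many colors. Alon~\cite{Alon} conjectured, and Cherkashin and Petrov~\cite{CP} proved, that $m(n,r)/r^n$ converges for every fixed $n$. Their proof extracts the convergence from a recursive inequality. It does not describe the limit or estimate the error. Here we do both, show that list colorings lead to the same limit, and improve the upper bound on it.

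\subsection{Upper bounds}

The random construction of Erd\H{o}s~\cite{Erdos}, applied with $r$ colors, gives
\begin{equation}\label{erdos}
m(n,r)\leqslant \left(\frac e2+o(1)\right) n^2\ln r\cdot r^n,\qquad n\to\infty .
\end{equation}
Because of the factor $\ln r$, this says nothing about the limit in $r$.

Let $T(v,k,n)$ be the Tur\'an number, the least size of a family of $n$-subsets of a $v$-set such that every $k$-subset contains a member of the family. Alon~\cite{Alon} observed that
\begin{equation}\label{alon}
m(n,r)\leqslant T(ar+1,a+1,n)\qquad\text{for every } a\geqslant n-1 .
\end{equation}
Akolzin and Shabanov~\cite{AS} combined \eqref{alon} with estimates of Tur\'an numbers (see~\cite{FR,Sid}) and obtained
\begin{equation}\label{as}
m(n,r)\leqslant Cn^3\ln n\cdot r^n .
\end{equation}
The recent progress on $T(v,k,n)$ in~\cite{Pik,LP,GKPW} concerns $k$ close to $n$, whereas here one needs $k$ of order $n^2$.

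Theorem~\ref{upper} replaces $n^3$ by $n^2$ in \eqref{as}. In fact, \eqref{erdos} remains true for all $r$, with the same constant, if $\ln r$ is replaced by $\ln n$.

\subsection{Lower bounds}

For fixed $r$, recoloring and random greedy arguments~\cite{RS,CK} give lower bounds of order $(n/\ln n)^{1-1/r}\,r^{n-1}$. The right order $r^n$ for fixed $n$ was found by Alon~\cite{Alon}, and Akolzin and Shabanov~\cite{AS} showed that
\begin{equation}\label{aslower}
m(n,r)\geqslant c\,\frac{n}{\ln n}\,r^n\qquad\text{for } r>n .
\end{equation}

Our lower bound is of a different kind. We extend construction \eqref{alon} by giving weights to the vertices, and we prove that for every fixed $n$ the extended construction is asymptotically optimal.

\subsection{List colorings}

A hypergraph is \textit{$r$-choosable} if, whenever every vertex is given a list of $r$ colors, there is a proper coloring in which every vertex receives a color from its list. The least such $r$ is the \textit{list chromatic number}. Let $m_c(n,r)$ be the least number of edges in an $n$-uniform hypergraph that is not $r$-choosable.

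Taking equal lists shows that $m_c(n,r)\leqslant m(n,r)$. Whether equality always holds is recorded as an open question in~\cite{CP}. That paper proves that $m_c(n,r)/r^n$ converges, but does not compare this limit with the previous one. It also quotes an unpublished bound of Sudakov, $m_c(n,r)\geqslant cr^n$ for $r>r_0(n)$, with an absolute constant $c>0$.

Theorem~\ref{main} answers the question asymptotically for every $n$:
\[
m_c(n,r)=(1+o(1))\,m(n,r),\qquad r\to\infty .
\]
The proof does not use the theorems of~\cite{CP}, and it implies that both limits exist.

\paragraph{Structure of the paper.} Section~\ref{s:col} defines the constant $L_n$ and relates it to the chromatic and fractional chromatic numbers. Section~\ref{s:list} shows that $L_n$ is the limit for both colorings and list colorings. Section~\ref{s:size} bounds $L_n$ from above. We determine neither the order of growth of $L_n$ nor whether $m_c=m$ exactly; these and related problems are collected in Section~\ref{s:q}.

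\section{Colorings}\label{s:col}

In Sections~\ref{s:col} and~\ref{s:list} the uniformity $n$ is fixed, and the constants in $O(\cdot)$ depend only on $n$. For a vector $w$ indexed by the vertices we write $w(X)=\sum_{v\in X}w_v$. If $X$ is a multiset, the sum is taken with multiplicities. For a hypergraph $H=(V,E)$ put
\[
P_H(x)=\sum_{e\in E}\ \prod_{v\in e}x_v .
\]

A \textit{pattern} is a quadruple $\Pi=(U,\mathcal F,x,w)$, where $U$ is a finite set, $\mathcal F$ is a family of $n$-element multisets on $U$, and $x,w\in\mathbb R_{\geqslant0}^U$, such that
\begin{itemize}
\item $\sum_{u\in U}x_uw_u=1$;
\item every finite multiset $X$ on $U$ with $w(X)>1$ contains a member of $\mathcal F$.
\end{itemize}
Writing $\mu_u$ for the multiplicity of $u$ in a multiset $\mu$, define
\begin{equation}\label{defL}
\cost\Pi=\sum_{\mu\in\mathcal F}\ \prod_{u\in U}\frac{x_u^{\mu_u}}{\mu_u!},
\qquad
L_n=\inf_\Pi\ \cost\Pi .
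\end{equation}

One should think of about $rx_u$ vertices of type $u$, each of weight $w_u$. The total weight is about $r$, and a color class can carry weight at most $1$. The one-point pattern with $x=n-1$ and $w=1/(n-1)$ corresponds to the complete hypergraph and has cost $(n-1)^n/n!$. Patterns with all weights equal to $1/a$ correspond to \eqref{alon}. In every pattern $w_u\leqslant 1/(n-1)$, since $n-1$ copies of $u$ contain no member of $\mathcal F$.

\begin{lemma}\label{blowup}
Let $\Pi=(U,\mathcal F,x,w)$ be a pattern and $\omega=\max_u w_u$. Then for every $r\geqslant1$
\[
m(n,r)\leqslant (r+\omega)^n\cost\Pi .
\]
In particular, $m(n,r)\leqslant L_n(r+1)^n$.
\end{lemma}

\begin{proof}
Put $y=(r+\omega)x$ and fix an integer $K\geqslant\max_u y_u$. Let $G$ be the hypergraph on $U\times\{1,\dots,K\}$ whose edges are the $n$-sets that project, as multisets, to members of $\mathcal F$. Give a vertex $v=(u,i)$ the weight $w_v=w_u$ and the value $p_v=y_u/K\in[0,1]$. Every independent set of $G$ has weight at most $1$, and
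\[
\sum_v w_vp_v=r+\omega,\qquad
P_G(p)=\sum_{\mu\in\mathcal F}\prod_{u}\binom{K}{\mu_u}\left(\frac{y_u}{K}\right)^{\mu_u}\leqslant (r+\omega)^n\cost\Pi .
\]

We round $p$ by the pipage method~\cite{AgS}. First set $p_v=0$ for all vertices of weight zero. If two values $p_v,p_{v'}$ lie strictly between $0$ and $1$, replace them by $p_v+s/w_v$ and $p_{v'}-s/w_{v'}$. This preserves $\sum w_vp_v$. As a function of $s$, the value of $P_G$ is a polynomial of degree at most $2$ with a non-positive coefficient of $s^2$, so it is concave. Hence we may move $s$ to one of the ends of its admissible interval without increasing $P_G$, and the number of fractional values drops.

In the end at most one value is fractional. The set $\{v:p_v=1\}$ then has weight greater than $r$, so it is not a union of $r$ independent sets. It spans at most $P_G(p)$ edges.
\end{proof}

Since $m(n,1)=1$, the lemma shows that $L_n>0$. From now on we abbreviate $L=L_n$.

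The next statement is the usual alteration argument.

\begin{proposition}\label{alter}
Let $H=(V,E)$ be a hypergraph and let $p\in[0,1]^V$. Assume that
\[
\sum_{e\ni v}\ \prod_{u\in e\setminus\{v\}}p_u\leqslant \frac12\qquad\text{whenever } p_v>0 .
\]
Then for every $w\in\mathbb R_{\geqslant0}^V$ there is an independent set $I\subset\{v:p_v>0\}$ with $w(I)\geqslant\frac12\sum_vp_vw_v$.
\end{proposition}

\begin{proof}
Select each vertex $v$ independently with probability $p_v$, and then discard all vertices that lie in a fully selected edge. The remaining set is independent and contains $v$ with probability at least $p_v/2$.
\end{proof}

The \textit{fractional chromatic number} $\chi^*(H)$ is the maximum of $w(V)$ over all $w\in\mathbb R_{\geqslant0}^V$ such that $w(I)\leqslant1$ for every independent set $I$. For this parameter Lemma~\ref{blowup} has a converse. Denote
\[
\kappa=(n-1)^2+1 .
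\]

\begin{lemma}\label{frac}
Let $\delta>0$ be small enough in terms of $n$. Then every $n$-uniform hypergraph $H$ with $N$ edges satisfies
\[
\chi^*(H)\leqslant(1+O(\delta))\,(N/L)^{1/n}+\delta^{-\kappa}.
\]
\end{lemma}

\begin{proof}
Let $w$ attain the maximum $W=\chi^*(H)$. We may assume that $W\geqslant\delta^{-\kappa}$ and $N\leqslant LW^n$, since otherwise the inequality is clear. We discard two sets of vertices of small total weight and turn the rest of $H$ into a pattern.

First discard the vertices of degree at most $(\delta W)^{n-1}/2$. Apply Proposition~\ref{alter} with $p_v=1/(\delta W)$ on these vertices and $p_v=0$ elsewhere. Since independent sets have weight at most $1$, the discarded vertices have total weight at most $2\delta W$.

Next discard the vertices with $w_v>1/(n-1)$. Any $n-1$ vertices form an independent set, so there are at most $n-2$ such vertices. They form an independent set themselves, and their total weight is at most $1\leqslant\delta W$.

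The set $U$ of the remaining vertices satisfies
\[
w(U)\geqslant(1-3\delta)W,\qquad |U|\leqslant\frac{2nN}{(\delta W)^{n-1}}\leqslant 2nL\,\delta^{1-n}\,W .
\]
Let $\mathcal F$ consist of the edges of $H$ contained in $U$ and of all $n$-element multisets on $U$ that have a repeated element. There are at most $|U|^{n-1}$ multisets of the second kind. Put $x_u=1/w(U)$ for all $u\in U$.

We check that $(U,\mathcal F,x,w)$ is a pattern. A multiset $X$ on $U$ with $w(X)>1$ has at least $n$ elements, because all weights in $U$ are at most $1/(n-1)$. If $X$ has a repeated element, it contains a multiset of the second kind. Otherwise $X$ is a set that is not independent, so it contains an edge.

The cost of this pattern is at least $L$ and at most $(N+|U|^{n-1})/w(U)^n$. Therefore
\[
L(1-3\delta)^nW^n\leqslant N+(2nL)^{n-1}\delta^{-(n-1)^2}W^{n-1}\leqslant N+(2nL)^{n-1}\delta W^n ,
\]
where the last step uses $W\geqslant\delta^{-\kappa}$. Thus $N\geqslant(1-O(\delta))LW^n$, and the lemma follows.
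\end{proof}

\section{List colorings}\label{s:list}

We now pass from fractional colorings directly to list colorings.

\begin{theorem}\label{main}
Fix $n\geqslant2$, let $L_n$ be given by \eqref{defL}, and put $\gamma=1/((n-1)^2+5)$. Then
\[
L_nr^n\bigl(1-O(r^{-\gamma})\bigr)\leqslant m_c(n,r)\leqslant m(n,r)\leqslant L_n(r+1)^n .
\]
In particular,
\[
\lim_{r\to\infty}\frac{m_c(n,r)}{r^n}=\lim_{r\to\infty}\frac{m(n,r)}{r^n}=\sup_{r\geqslant1}\frac{m(n,r)}{(r+1)^n}=L_n .
\]
\end{theorem}

In view of Lemma~\ref{blowup}, only the first inequality needs a proof. We treat the colors one at a time and use a potential function in the spirit of Erd\H{o}s and Selfridge~\cite{ES}. Every uncolored vertex $v$ carries a number $x_v$, which is roughly the reciprocal of the number of colors still available to it. If $v$ does not get the current color although it is on its list, then $x_v$ grows. The vertices that do get the color are deleted together with their edges. We show that the deletion can always pay for the growth of $P_H(x)$, provided that $P_H(x)\leqslant L$.

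For a constant $A$ and a small $\delta>0$, define the growth rate
\[
q(z)=\begin{cases}
(1-A\delta)\,z, & 0<z\leqslant\delta^{\kappa+2},\\
\delta\min(z,1), & z>\delta^{\kappa+2}.
\end{cases}
\]
Note that $0<q(z)\leqslant\delta$ for all $z>0$ when $\delta$ is small.

\begin{lemma}\label{step}
There is a constant $A=A(n)>0$ such that the following holds for all $\delta>0$ small enough in terms of $n$. Let $H=(V,E)$ be an $n$-uniform hypergraph, let $x\in\mathbb R_{>0}^V$ satisfy $P_H(x)\leqslant L$, and let $S\subset V$. Then there is an inclusion-maximal independent subset $I$ of $S$ such that the vector
\[
x'_v=\begin{cases}
0,& v\in I,\\
x_v\,(1+q(x_v)),& v\in S\setminus I,\\
x_v,& v\notin S
\end{cases}
\]
satisfies $P_H(x')\leqslant P_H(x)$.
\end{lemma}

\begin{proof}
Call $\prod_{v\in e}x_v$ the \textit{mass} of an edge $e$, and let $w_v$ be the total mass of the edges containing $v$. Among the independent subsets of $S$, choose a set $I$ that maximizes the total mass of the edges meeting it, and denote this maximum by $\beta$. Enlarging $I$ if necessary, we may assume that it is inclusion-maximal. By the definition of $\beta$,
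\begin{equation}\label{trivial}
w_v\leqslant\beta\quad\text{for } v\in S,\qquad w(J)\leqslant n\beta\quad\text{for independent } J\subset S .
\end{equation}
If $\beta=0$, then no edge meets $S$ and there is nothing to prove. So let $\beta>0$.

Write $q_v=q(x_v)$. For every edge $e$ we have
\[
\prod_{v\in e\cap S}(1+q_v)-1\leqslant(1+\delta)^{n-1}\sum_{v\in e\cap S}q_v .
\]
The edges meeting $I$ contribute nothing to $P_H(x')$, and hence
\begin{equation}\label{change}
P_H(x')\leqslant P_H(x)-\beta+(1+\delta)^{n-1}\sum_{v\in S}q_vw_v .
\end{equation}
We bound the last sum by means of two estimates, neither of which involves $A$.

\medskip
\textit{A rough estimate.} We claim that
\begin{equation}\label{rough}
\sum_{v\in S}\min(x_v,1)\,w_v\leqslant n(L+4)\,\beta .
\end{equation}
Let $S_1=\{v\in S:w_v\geqslant x_v\}$ and $S_2=S\setminus S_1$. Since $x(S_1)\leqslant w(V)=nP_H(x)\leqslant nL$, the set $S_1$ contributes at most $nL\beta$ to the sum, by \eqref{trivial}.

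Put $p_v=\min(x_v,1)/2$ on $S_2$ and $p_v=0$ elsewhere. For $v\in S_2$ we have
\[
\sum_{e\ni v}\ \prod_{u\in e\setminus\{v\}}p_u\leqslant 2^{1-n}\,\frac{w_v}{x_v}\leqslant\frac12 .
\]
By Proposition~\ref{alter} and \eqref{trivial}, the set $S_2$ contributes at most $4n\beta$. This proves \eqref{rough}.

\medskip
\textit{A sharp estimate.} Let $Y=\{v\in S:x_v\leqslant\delta^{\kappa+2}\}$. We claim that
\begin{equation}\label{sharp}
\sum_{v\in Y}x_vw_v\leqslant(1+B\delta)\,\beta
\end{equation}
for some $B=B(n)>0$.

As in~\cite{CP}, we reduce the number of colors by passing to a random induced subhypergraph. Put $t=\delta^{-\kappa-1}$. Form a random set $R\subset Y$ by taking each $v\in Y$ independently with probability $tx_v\leqslant\delta$. The expected number of edges of the induced hypergraph $H[R]$ is at most $t^nP_H(x)\leqslant t^nL$. Lemma~\ref{frac} and the concavity of $N\mapsto N^{1/n}$ give
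\[
\Exp\,\chi^*(H[R])\leqslant(1+O(\delta))\,t+\delta^{-\kappa}=(1+O(\delta))\,t .
\]

For $v\in R$ let $w'_v$ be the total mass of the edges $e\in E$ with $e\cap R=\{v\}$. No edge is counted for two different vertices, so $w'(J)\leqslant\beta$ for every independent set $J\subset R$. By the definition of the fractional chromatic number,
\[
w'(R)\leqslant\beta\,\chi^*(H[R]) .
\]
On the other hand, for an edge $e$ and a vertex $v\in e\cap Y$, the event $e\cap R=\{v\}$ has probability at least $tx_v(1-\delta)^{n-1}$. Taking expectations, we get
\[
t\,(1-\delta)^{n-1}\sum_{v\in Y}x_vw_v\leqslant\Exp\,w'(R)\leqslant(1+O(\delta))\,t\beta ,
\]
which is \eqref{sharp}.

\medskip
Now take $A=B+n(L+4)+n$ and $\delta<1/A$. Estimates \eqref{rough} and \eqref{sharp} yield
\[
\sum_{v\in S}q_vw_v\leqslant(1-A\delta)(1+B\delta)\,\beta+n(L+4)\,\delta\beta\leqslant(1-n\delta)\,\beta\leqslant(1+\delta)^{1-n}\beta .
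\]
Together with \eqref{change}, this gives $P_H(x')\leqslant P_H(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\rho$ be a large real number and put $\delta=\rho^{-\gamma}$; note that $\gamma=1/(\kappa+4)$. Consider an $n$-uniform hypergraph with at most $L\rho^n$ edges and an arbitrary assignment of finite lists.

At every moment of the following procedure, $H$ denotes the hypergraph induced on the uncolored vertices. Initially $x_v=1/\rho$ for all $v$, so that $P_H(x)\leqslant L$. Go through the colors in any order. For the current color, let $S$ be the set of uncolored vertices that have it on their lists, and apply Lemma~\ref{step}. Give this color to the vertices of $I$, and replace $x$ by the restriction of $x'$ to the uncolored vertices. We say that the vertices of $S\setminus I$ are \textit{passed over}.

The inequality $P_H(x)\leqslant L$ is preserved, and the value $x_v$ of an uncolored vertex never decreases. Every color class is independent. It remains to bound the number of times a given vertex $v$ is passed over. We distinguish three cases according to the value of $x_v$ just before the pass. Observe that a pass decreases the positive number $1/x_v$ by
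\[
\frac{q(x_v)}{x_v\,(1+q(x_v))} .
\]
\begin{itemize}
\item If $x_v\leqslant\delta^{\kappa+2}$, the decrease is at least $(1-A\delta)/(1+\delta)$. Initially $1/x_v=\rho$, so there are at most $(1+O(\delta))\rho$ such passes.

\item If $\delta^{\kappa+2}<x_v\leqslant1$, the decrease is at least $\delta/2$. Here $1/x_v<\delta^{-\kappa-2}$, so there are at most $2\delta^{-\kappa-3}=2\delta\rho$ such passes.

\item If $x_v>1$, the pass multiplies $x_v$ by $1+\delta$. Since $I$ is inclusion-maximal, $v$ lies in an edge of $H$ just before the pass. The mass of this edge is at least $x_v\rho^{1-n}$ and at most $L$, so $x_v\leqslant L\rho^{n-1}$. Hence there are $O(\delta^{-1}\ln\rho)=O(\delta\rho)$ such passes.
\end{itemize}
In total, $v$ is passed over at most $\rho+C\rho^{1-\gamma}$ times, where $C=C(n)$. A vertex with a longer list is eventually colored.

For large $r$ take $\rho=r-(C+1)r^{1-\gamma}$. Then $\rho+C\rho^{1-\gamma}<r$, so every $n$-uniform hypergraph with at most $L\rho^n$ edges is $r$-choosable. Thus $m_c(n,r)>L\rho^n=Lr^n(1-O(r^{-\gamma}))$.
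\end{proof}

The procedure never looks at colors that have not been treated yet. So Theorem~\ref{main} also holds for the on-line list colorings of Schauz~\cite{Schauz} and Zhu~\cite{Zhu}, in which an adversary reveals the sets $S$ one by one.

By Theorem~\ref{main}, any lower bound on the limit for ordinary colorings carries over to lists. For instance, \eqref{aslower} gives the following strengthening of Sudakov's bound.

\begin{corollary}
There is an absolute constant $c>0$ such that $m_c(n,r)\geqslant c\,\frac{n}{\ln n}\,r^n$ for all $n\geqslant2$ and $r>r_0(n)$.
\end{corollary}

\section{The size of the limit}\label{s:size}

In this section $n$ tends to infinity, and all implied constants are absolute.

\begin{theorem}\label{upper}
Uniformly in $r\geqslant1$,
\[
m(n,r)\leqslant\left(\frac e2+o(1)\right)n^2\ln n\cdot r^n .
\]
In particular, $L_n\leqslant(e/2+o(1))\,n^2\ln n$.
\end{theorem}

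Like Frankl and R\"odl~\cite{FR} and Sidorenko~\cite{Sid}, we blow up a random construction on $Q$ points, and the union bound costs a factor proportional to $\ln Q$. If every $n$-set with two vertices in the same part is declared an edge, then $Q$ has to be at least exponential in $n$. Instead, we put the repeated points into the edge and complete them by a Tur\'an system of smaller uniformity. This allows $Q$ to be polynomial in $n$.

We need the standard random bound for Tur\'an numbers. Denote $(k)_l=k(k-1)\cdots(k-l+1)$.

\begin{proposition}\label{turan}
For $0\leqslant l\leqslant k\leqslant Q$ there is a family $\mathcal T(k,l)$ of $l$-subsets of $\{1,\dots,Q\}$ such that every $k$-subset contains one of them and
\[
|\mathcal T(k,l)|\leqslant\left(1+\ln\binom Qk\right)\frac{Q^l}{(k)_l}.
\]
\end{proposition}

\begin{proof}
A uniformly random $l$-set lies in a given $k$-set with probability $p=(k)_l/(Q)_l$. Take $M=\lfloor p^{-1}\ln\binom Qk\rfloor+1$ such sets independently. The expected number of $k$-sets containing none of them is at most $\binom Qke^{-pM}<1$.
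\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $n$ be large and put
\[
a=\left\lceil\frac{n^2}2\right\rceil,\qquad
j_0=\left\lceil\frac n{\ln n}\right\rceil,\qquad
h=\left\lfloor\frac n2\right\rfloor,\qquad
Q=\left\lceil\frac{5a^2}{j_0}\right\rceil .
\]
We construct a pattern on $U=\{1,\dots,Q\}$ with $w_u=1/a$ and $x_u=a/Q$ for all $u$. So we need a family $\mathcal F$ such that every multiset of size $a+1$ contains a member of $\mathcal F$.

Define the cost of an arbitrary family of multisets on $U$ by the sum in \eqref{defL}. For two families let $\mathcal A+\mathcal B=\{\mu+\nu:\mu\in\mathcal A,\ \nu\in\mathcal B\}$, where multiplicities are added. Since $(i+j)!\geqslant i!\,j!$,
\begin{equation}\label{product}
\cost(\mathcal A+\mathcal B)\leqslant\cost\mathcal A\cdot\cost\mathcal B .
\end{equation}

Let $\mathcal D_j$ be the family of multisets of size $2j$ in which all multiplicities are even. Let $\mathcal G$ be the family of all sets of size $n-2h$; this size is $0$ or $1$. Put
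\[
\mathcal F=\mathcal T(a+1-2j_0,\,n)\ \cup\ \bigcup_{j=j_0}^{h}\bigl(\mathcal D_j+\mathcal T(a+1-2j,\,n-2j)\bigr)\ \cup\ (\mathcal D_h+\mathcal G).
\]
All members of $\mathcal F$ have size $n$.

Let $X$ be a multiset of size $a+1$ with multiplicities $X_u$, and let $j=\sum_u\lfloor X_u/2\rfloor$. Then $X$ is the sum of a member of $\mathcal D_j$ and of a set of $a+1-2j$ distinct points. If $j<j_0$, this set contains a member of the first part of $\mathcal F$. If $j_0\leqslant j\leqslant h$, then $X$ contains a member of the second part. If $j>h$, then $X$ contains a member of the third part. So $(U,\mathcal F,x,w)$ is a pattern.

It remains to estimate the cost. Denote
\[
\Lambda=1+(a+1)\ln\frac{eQ}{a+1} .
\]
Since $Q/a=\Theta(n\ln n)$, we have $\Lambda=(1/2+o(1))\,n^2\ln n$. For $l\leqslant k\leqslant a+1$, Proposition~\ref{turan} gives
\[
\cost\mathcal T(k,l)=|\mathcal T(k,l)|\left(\frac aQ\right)^l\leqslant\Lambda\,\frac{a^l}{(k)_l}.
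\]
Thus the first part of $\mathcal F$ costs at most
\[
\Lambda\prod_{i=0}^{n-1}\frac a{a+1-2j_0-i}
=\Lambda\exp\left(\frac{n^2}{2a}+O\left(\frac{nj_0}a+\frac{n^3}{a^2}\right)\right)=(e+o(1))\,\Lambda .
\]

The other two parts are negligible. Indeed, $\cost\mathcal G\leqslant a\leqslant\Lambda$, and for $j\leqslant h$
\[
\cost\mathcal T(a+1-2j,\,n-2j)\leqslant\Lambda\left(\frac a{a+2-n}\right)^n=O(\Lambda).
\]
Next, the inequality $(2i)!\geqslant2^i\,i!$ and the multinomial theorem show that for $j\geqslant j_0$
\[
\cost\mathcal D_j\leqslant\frac1{j!}\left(\sum_{u\in U}\frac{x_u^2}2\right)^j
=\frac1{j!}\left(\frac{a^2}{2Q}\right)^j
\leqslant\frac{(j_0/10)^j}{j!}\leqslant\left(\frac e{10}\right)^j .
\]
By \eqref{product}, the second and third parts together cost $O\bigl(\Lambda\,(e/10)^{j_0}\bigr)=o(\Lambda)$.

Hence the pattern has cost at most $(e/2+o(1))\,n^2\ln n$. Now apply Lemma~\ref{blowup} with $\omega=1/a$, and note that $(r+1/a)^n\leqslant(1+1/a)^n\,r^n=(1+o(1))\,r^n$.
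\end{proof}

\section{Further questions}\label{s:q}

\begin{itemize}
\item The main remaining problem is the order of growth of $L_n$. Bound \eqref{aslower} and Theorem~\ref{upper} place it between $n^{1-o(1)}$ and $n^{2+o(1)}$. By Lemma~\ref{blowup}, which gives $m(n,2)=O(L_n2^n)$, a proof of $L_n=o(n^2)$ would also improve the order of Erd\H{o}s's bound for two colors. Is it at least true that $L_n=O(n^2)$?

\item Is $m_c(n,r)=m(n,r)$ for all $n$ and all $r>r_0(n)$? Our argument gives only $m(n,r)-m_c(n,r)=O(r^{n-\gamma})$.

\item Do unequal weights ever help in \eqref{defL}? If they do not, then construction \eqref{alon} is itself asymptotically optimal, and
\[
L_n=\inf_{a\geqslant n-1}\ \frac{a^n}{n!}\,\lim_{v\to\infty}\frac{T(v,a+1,n)}{\binom vn}.
\]

\item Lemma~\ref{blowup} shows that $m(n,r)\leqslant L_nr^n+O(r^{n-1})$. Does the lower bound $m(n,r)\geqslant L_nr^n-O(r^{n-1})$ hold for every $n$?
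\end{itemize}

\end{document}
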